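\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\Pn}{{\mathcal P}_n}
\newcommand{\Cn}{{\mathcal C}_n}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}

\title{Higher pentagram maps and the Riemann--Roch theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Khesin--Soloviev theorem on integrability of higher
pentagram maps. It covers twisted and closed polygons in every dimension, with an odd or
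even number of vertices. A polygon is built from a curve and a divisor so that the two
diagonals defining the map become two Riemann--Roch spaces. Intersecting them shifts the
divisor, and a dimension count shows that a generic polygon arises in this way. The
invariant tori, the motion along them and the Lax representation follow. Neither coordinate
formulas for the map nor its scaling invariance are used.
\end{abstract}

\tableofcontents

\section{Introduction}

The pentagram map of R.~Schwartz \cite{Schwartz} sends a plane polygon to the polygon cut
out by its shortest diagonals. It is integrable both in the Arnold--Liouville sense
\cite{OST10,OST13} and in the algebraic-geometric sense \cite{Sol,Wein}. B.~Khesin and
F.~Soloviev \cite{KS} extended it to polygons in $\CP^d$ by intersecting $d$ consecutive
hyperplanes, each drawn through every second vertex.

Their integrability theorem has two parts. In any dimension, the map is completely
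integrable and has an explicit Lax matrix, provided that it commutes with a certain scaling
\cite[Theorems C and 8.3]{KS}. For $d=3$, the spaces of twisted and of closed polygons are
fibred into open subsets of Jacobians, on which the map or its square is a shift
\cite[Theorem B]{KS}. The proof for $d=3$ uses coordinate formulas for the map, Puiseux
expansions of the spectral curve, the orders of the Floquet--Bloch solutions at all marked
points, and a reconstruction of the Lax matrix, with separate computations for odd and even
$n$. For $d>3$ the proof is only outlined.

Here both parts are proved together, in every dimension $d\ge2$ and without the scaling
hypothesis. (The continuous limit, also found in \cite{KS}, is an independent result which
we do not discuss.) Let $\Pn$ and $\Cn$ be the spaces of twisted and of closed $n$-gons in
$\CP^d$ modulo projective transformations.

\begin{thma}{\rm ({\bf = Theorems \ref{thm:bij}, \ref{thm:evol}, \ref{thm:closed}})}
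\label{thmA}
A Zariski open subset of $\Pn$ is fibred into Zariski open subsets of the Jacobians of
marked spectral curves. These tori have dimension
$$
g=d\,\lfloor (n-1)/2\rfloor .
$$
The pentagram map preserves the spectral curve. For odd $n$ it is a constant shift on each
torus. For even $n$ it alternates between two markings and two shifts, and its square is a
constant shift on each torus.

The same holds on $\Cn$ for $n\ge\max(2d+1,6)$, with tori of dimension $g-d(d+1)/2$.
\end{thma}

For $d=3$ and $q=\lfloor n/2\rfloor$ the dimensions are those of \cite{KS}: $3q$ and $3q-6$
for odd $n$, and $3q-3$ and $3q-9$ for even $n$. The bound for closed polygons becomes
$n\ge7$, which is the range in which \cite{KS} defines the map on them.

\begin{thma}{\rm ({\bf = Theorems \ref{thm:sympl}, \ref{thm:lax}})}
In any dimension the pentagram map has a Lax representation with a spectral parameter,
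whose Lax matrix is that of \cite{KS}. The coefficients of the spectral curve form a
complete family of commuting first integrals for an invariant Poisson structure on $\Pn$.
\end{thma}

The idea is to start from the curve. The vertices of a polygon are obtained by evaluating
certain functions $\psi_j$ on the curve at $d+1$ points. The two diagonals that meet at a
new vertex then come from Riemann--Roch spaces $H(\tilde D+A)$ and $H(\tilde D+B)$, where
$A$ and $B$ are disjoint effective divisors. So the pentagram map is computed by the
identity
$$
H(\tilde D+A)\cap H(\tilde D+B)=H(\tilde D).
$$
The construction is injective and depends on as many parameters as a polygon does, hence it
produces the generic polygon. We never have to analyze the curve or the eigenvectors of a
given Lax matrix. In particular, smoothness of the generic spectral curve, which takes real
work already in the plane when one starts from the polygon \cite{Wein}, follows from
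Bertini's theorem.

\smallskip

The closest earlier results are the following. The scaling invariance was proved for all
$d$ by G.~Mar\'i Beffa \cite{MB}. A.~Izosimov \cite{Izo}, see also \cite{IK}, split the
difference operator of a polygon into its even and odd parts. He derived from this a Lax
form, the scaling, and an invariant Poisson structure with commuting spectral invariants.
We use his splitting, and Lemma~\ref{lem:two} is known from these papers. His argument for
the existence of a Lax form takes only a few lines, but completeness of the integrals and
algebraic-geometric integrability are left open in \cite{Izo}. It is this, the long part of
the theorem, that we simplify. We have not found Theorem~\ref{thmA} for $d>3$ in the
literature.

Producing difference operators from one-dimensional Riemann--Roch spaces is the classical
method of I.~Krichever \cite{Kr} and of P.~van Moerbeke and D.~Mumford \cite{vMM}. Nearest
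in spirit to our use of it is V.~Fock's solution \cite{Fock} of the inverse spectral problem
for the dimer systems of \cite{GK}, which include the plane pentagram map, see \cite{AGR}.
No result of these papers is needed below. We use only standard algebraic geometry and the
facts on Newton polygons stated in Section~\ref{sec:curves}.

\section{Geometric definition and coordinates}

Throughout the paper ``generic'' refers to a dense Zariski open set, and
$$
N=d+1,\qquad m=\lceil d/2\rceil,\qquad m'=\lfloor d/2\rfloor,\qquad
\delta=m-m',\qquad q=\lfloor n/2\rfloor .
$$

\subsection{The pentagram map and two diagonals}

\begin{definition}
A {\it twisted $n$-gon} is a sequence $v_j\in\CP^d$, $j\in\Z$, in which any $N$ consecutive
points are independent and $v_{j+n}=Mv_j$ for a fixed projective transformation $M$, the
{\it monodromy}. It is {\it closed} if $M={\rm Id}$. Let
$\Pi_j=(v_j,v_{j+2},\dots,v_{j+2d-2})$, where parentheses denote the span. The
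{\it pentagram map} is
$$
Tv_j=\Pi_{j+2-d}\cap\dots\cap\Pi_j\cap\Pi_{j+1}.
$$
\end{definition}

With the labelling of vertices used in \cite{KS} the map is $Sh^{-m}\circ T$, where $Sh$ is
the index shift $v_j\mapsto v_{j+1}$. We keep track of $Sh$ as well, so the labelling does
not matter.

\begin{lemma}\label{lem:two}
If $v_j,v_{j+2},\dots,v_{j+2d}$ are independent for all $j$, then $Tv_j$ is the unique
common point of the diagonals $(v_j,v_{j+2},\dots,v_{j+2m})$ and
$(v_{j+1},v_{j+3},\dots,v_{j+2m'+1})$.
\end{lemma}

\begin{proof}
For $0\le r<d$ the hyperplane $\Pi_{j-2r}$ contains $v_j,v_{j+2},\dots,v_{j+2(d-r-1)}$ but
not $v_{j+2(d-r)}$. By induction,
$\Pi_j\cap\Pi_{j-2}\cap\dots\cap\Pi_{j-2r}=(v_j,v_{j+2},\dots,v_{j+2(d-r-1)})$. Among the
hyperplanes defining $Tv_j$, the $m'$ whose index has the parity of $j$ therefore meet in the
first diagonal, and the other $m$ meet in the second. The two diagonals span $\CP^d$ and
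their dimensions add up to $d$.
\end{proof}

\subsection{Coordinates and the spectral function}\label{sec:coord}

Lift the vertices to vectors $V_j\in\C^N$. There is one linear relation among
$V_j,\dots,V_{j+N}$, and its first and last coefficients are nonzero. Assume that the second
one is nonzero too, for all $j$. Rescaling the vectors one after another, we find a lift,
unique up to a common factor, for which the relations read
\begin{equation}\label{eq:V}
\sum_{k=0}^{N}(-1)^k x_{j,k}V_{j+k}=0,\qquad x_{j,0}=x_{j,1}=1,\quad x_{j,N}\ne0 .
\end{equation}
By uniqueness, the $x_{j,k}$ are projective invariants and are $n$-periodic in $j$.
Conversely, any such periodic coefficients determine a twisted $n$-gon up to a projective
transformation. From now on $\Pn$ denotes this open subset of $\C^{nd}$, with coordinates
$x_{j,k}$, $0\le j<n$, $2\le k\le N$.

Uniqueness of the lift also shows that a projective transformation fixing all vertices is
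trivial. So for $n>2d$ the subvariety $\Cn\subset\Pn$ is the quotient of an open subset of
$(\CP^d)^n$ by a free action of $PGL(N,\C)$. It is irreducible, and
$\dim\Cn=nd-(N^2-1)$.

The assumptions made here and in Lemma~\ref{lem:two} hold generically. Indeed, they hold for
the points $v_j=(1:t^j:\dots:t^{dj})$ on the rational normal curve, with $t=2$ in the twisted
case and $t=e^{2\pi i/n}$, $n>2d$, in the closed case.

Now insert a parameter $\mu$ into (\ref{eq:V}):
\begin{equation}\label{eq:psi}
\sum_{k=0}^{N}(-1)^k x_{j,k}\,\mu^{\lfloor k/2\rfloor}\psi_{j+k}=0 .
\end{equation}
For the columns $\Psi_j=(\psi_j,\dots,\psi_{j+d})^{\top}$ this reads
$\Psi_j=K_j(\mu)\Psi_{j+1}$, where $K_j(\mu)$ is a companion matrix, polynomial in $\mu$ and
invertible for $\mu\neq0$.

\begin{definition}
The {\it spectral function} of $x\in\Pn$ is $R_x(z,\mu)=\det({\rm Id}-zK(\mu))$, where
$K=K_0K_1\cdots K_{n-1}$.
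\end{definition}

\section{Algebraic-geometric integrability in any dimension}

\subsection{A family of curves}\label{sec:curves}

We set polygons aside and consider all polynomials of the form
\begin{equation}\label{eq:R}
R(z,\mu)=1+\sum_{a=1}^{d}\ \sum_{n(a-1)/2\,\le\, c\,\le\, na/2} r_{a,c}\,z^a\mu^c
+r\,z^{N}\mu^{nm}.
\end{equation}
Each inner sum has $q+1$ terms. We call $R$ {\it normalized} if $r_{1,0}=-1$. This can be
achieved by rescaling $z$ whenever $r_{1,0}\ne0$, and it leaves $d(q+1)$ free coefficients.
Generically the Newton polygon of $R$ is the quadrilateral $\Delta$ with vertices
$$
(0,0),\quad (1,0),\quad (2m'+1,\,nm'),\quad (2m,\,nm).
$$
Its interior lattice points are the $(a,c)$ with $1\le a\le d$ and $n(a-1)/2<c<na/2$. There
are $d\lfloor(n-1)/2\rfloor$ of them.

Let $\Gamma$ be the smooth compact model of the curve $\{R=0\}\subset(\C^*)^2$. On a side of
the Newton polygon with primitive vector $(a,c)$, the terms of $R$ add up to a monomial times
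a polynomial in $u=z^a\mu^c$ with nonzero constant term, the {\it side polynomial}. We use
two standard facts, see \cite{Kh} and \cite[\S10.5]{CLS}. {\it Suppose that the Newton
polygon is two-dimensional and that all side polynomials have simple roots. Then:
\begin{itemize}
\item[\rm(i)] The points of $\Gamma$ where $z$ or $\mu$ has a zero or a pole correspond
bijectively to the roots of the side polynomials. At such a point $u$ equals the root, and
$(\ord z,\ord\mu)$ is the primitive inner normal of the side.
\item[\rm(ii)] If $R$ is irreducible and its only singularities in $(\C^*)^2$ are ordinary
points of multiplicities $k_i$, then the genus of $\Gamma$ is the number of interior lattice
points minus $\sum k_i(k_i-1)/2$.
\end{itemize}}

Call a polynomial (\ref{eq:R}) {\it good} if it is irreducible, its Newton polygon is
$\Delta$, its side polynomials have simple roots, and the degree $N$ function $\mu$ takes the
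value $1$ at $N$ distinct points $p_1,\dots,p_N\in\Gamma$. By Bertini's theorem a generic $R$
is irreducible and smooth in $(\C^*)^2$, and its side polynomials and $R(z,1)$ clearly have
simple roots. So it is good, and its genus is $d\lfloor(n-1)/2\rfloor$.

For good $R$ the four sides of $\Delta$, taken counterclockwise from the origin, give the
following points of $\Gamma$, where $e=\gcd(n,2)$:
\[
\begin{array}{|c|c|c|c|c|}
\hline
\text{side} & \text{first} & \text{second} & \text{third} & \text{fourth}\\ \hline
\text{points} & \text{one point }O & em'\text{ points} & \text{one point }Q &
em\text{ points}\\ \hline
(\ord z,\ord\mu) & (0,1) & (-n,2)/e & (-n\delta,\,2\delta-1) & (n,-2)/e\\ \hline
\end{array}
\]

\begin{definition}
For odd $n$ let $A_0=A_1$ be the sum of the points of the second side, and $B_0=B_1$ that of
the fourth. For even $n$ split these two sums into halves of equal degree, $A_0+A_1$ and
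$B_0+B_1$, in any way. The divisors $A_j,B_j$, with $j$ taken modulo 2, form a {\it marking}
of $\Gamma$.
\end{definition}

Thus $\deg A_j=m'$ and $\deg B_j=m$. Put $E_j=A_j+\delta Q-B_j$, a divisor of degree $0$. For
normalized $R$ and either parity of $n$, the table gives
\begin{equation}\label{eq:div}
(\mu)=O-Q+E_0+E_1,\qquad (z)=-(E_0+\dots+E_{n-1}),\qquad z(O)=1 .
\end{equation}

\subsection{Polygons from spectral data}

For a divisor $F$ on $\Gamma$ let $H(F)$ be the space of meromorphic functions $f$ with
$(f)+F\ge0$.

\begin{definition}
{\it Spectral data} $s=(R,A_j,B_j,[D])$ consist of a good normalized polynomial, a marking,
and a divisor class whose degree is the genus $g$ of $\Gamma$. We regard $[D]$ as the point
$[D-gO]$ of the Jacobian $J(\Gamma)$. For $j\in\Z$ define
$$
D_0=D,\qquad D_{j+1}=D_j+E_j,\qquad \tilde D_j=D_j+mQ-B_j .
$$
The data are {\it regular} if $H(D_j-O)=H(\tilde D_j-O)=H(\tilde D_j-Q)=0$ for all $j$.
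\end{definition}

These three divisors have degree $g-1$, and $D_{j+n}=D_j-(z)$. So regularity removes from
$J(\Gamma)$ finitely many translates of the theta divisor. Note also that
\begin{equation}\label{eq:tilde}
\tilde D_{j+1}-\tilde D_j=A_j+\delta Q-B_{j+1}.
\end{equation}
We always choose the representative $D$ with support away from $O,p_1,\dots,p_N$. The next
lemma is the core of the proof.

\begin{lemma}\label{lem:key}
For regular data there are unique functions $\psi_j\in H(D_j)$ and
$\tilde\psi_j\in H(\tilde D_j)$ equal to $1$ at $O$. They have the following properties.

{\rm a)} One has $\psi_{j+n}=z\psi_j$ and $\tilde\psi_{j+n}=z\tilde\psi_j$, and there is a
unique $x\in\Pn$ such that
\begin{equation}\label{eq:key}
\tilde\psi_j=\sum_{l=0}^{m}x_{j,2l}\,\mu^l\psi_{j+2l}
=\sum_{l=0}^{m'}x_{j,2l+1}\,\mu^l\psi_{j+2l+1}.
\end{equation}
In particular, the $\psi_j$ satisfy equation {\rm(\ref{eq:psi})}.

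{\rm b)} The functions $\mu^{\lfloor k/2\rfloor}\psi_{j+k}$, $0\le k\le d$, form a basis of
$H(F_j)$, where $F_j=\tilde D_j+A_j+B_j$. The linear system $|F_j|$ has no base points, and
evaluation at $p_1,\dots,p_N$ is an isomorphism $H(F_j)\to\C^N$.
\end{lemma}

\begin{proof}
A divisor of degree $g-1$ with $H=0$ is non-special, so every divisor $F$ above it has
$\dim H(F)=\deg F-g+1$. This gives all the dimensions used below. In particular, $H(D_j)$ and
$H(\tilde D_j)$ are lines, spanned by functions that do not vanish at $O$. By (\ref{eq:div})
and uniqueness, adding $n$ to $j$ multiplies $\psi_j$ and $\tilde\psi_j$ by $z$.

a) By (\ref{eq:div}), the function $\mu^l\psi_{j+2l}$, $l\ge0$, lies in $H(D_j+lQ)$ and has a
zero of order exactly $l$ at $O$. Therefore
\begin{align*}
\mu^l\psi_{j+2l},\ \ 0\le l\le m,\quad&\text{is a basis of}\quad
H(D_j+mQ)=H(\tilde D_j+B_j),\\
\mu^l\psi_{j+2l+1},\ \ 0\le l\le m',\quad&\text{is a basis of}\quad
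H(D_{j+1}+m'Q)=H(\tilde D_j+A_j).
\end{align*}
Since $A_j$ and $B_j$ are disjoint, these two spaces intersect in the line $H(\tilde D_j)$.
Expanding $\tilde\psi_j$ in both bases gives (\ref{eq:key}), with $n$-periodic coefficients.
Evaluation at $O$ gives $x_{j,0}=x_{j,1}=1$. If the last coefficient of either sum were zero,
then comparing orders at $Q$ would put $\tilde\psi_j$ in $H(\tilde D_j-Q)=0$. Hence
$x_{j,N}\ne0$.

b) The sum of the two spaces above has dimension $m+m'+1=N$, so it is all of $H(F_j)$. Thus
the functions $\mu^{\lfloor k/2\rfloor}\psi_{j+k}$, $0\le k\le N$, span $H(F_j)$, and by
(\ref{eq:psi}) the last one can be dropped. Every fibre $X$ of $\mu$, counted with
multiplicities, is equivalent to the pole divisor $B_0+B_1+(1-\delta)Q$. By (\ref{eq:tilde}),
$F_j-X\sim\tilde D_{j+1}-Q$, and so $H(F_j-X)=0$. For $X=p_1+\dots+p_N$ this says that the
evaluation is injective. For the fibre through an arbitrary point $p$ it gives
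$\dim H(F_j-p)=N-1$, so $p$ is not a base point.
\end{proof}

\begin{definition}
The {\it inverse spectral map} $\Phi$ sends regular spectral data to the point $x\in\Pn$ of
Lemma~\ref{lem:key}.
\end{definition}

Another representative of $[D]$ multiplies all $\psi_j$ and $\tilde\psi_j$ by one function
and gives the same $x$. The polygon with coordinates $x$ is
\begin{equation}\label{eq:polygon}
V_j=\big(\psi_j(p_1),\dots,\psi_j(p_N)\big),\qquad M=\diag\big(z(p_1),\dots,z(p_N)\big).
\end{equation}
Indeed, these vectors satisfy (\ref{eq:V}) by part a), and any $N$ consecutive ones are
independent by part b).

\subsection{Invariant tori and the motion along them}

\begin{theorem}\label{thm:bij}
The map $\Phi$ is injective, and the spectral function of $\Phi(R,A_j,B_j,[D])$ is $R$. The
regular data with generic $R$ are mapped isomorphically onto a Zariski open subset of $\Pn$.
\end{theorem}

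\begin{proof}
Let $x=\Phi(R,A_j,B_j,[D])$. By Lemma~\ref{lem:key}a, $\Psi_0=K\Psi_n=zK\Psi_0$. Hence $R_x$
vanishes on $\Gamma$ and is divisible by $R$. Both polynomials have degree $N$ in $z$ and
equal $1$ at $z=0$, so $R_x=R$. Thus $x$ determines $\Gamma$.

Since $R$ is irreducible, $1/z$ is a simple eigenvalue of $K$ over the field $\C(\Gamma)$. So
$x$ determines $\Psi_0$, and with it all $\psi_j$, up to a common factor in $\C(\Gamma)$. By
Lemma~\ref{lem:key}b, $F_j$ is the least divisor $F$ for which $H(F)$ contains
$\mu^{\lfloor k/2\rfloor}\psi_{j+k}$, $0\le k\le d$. So $x$ determines the divisors
$F_j=D_j+mQ+A_j$ up to adding one principal divisor to all of them. The differences
$F_{j+1}-F_j=A_{j+1}+\delta Q-B_j$ give the marking, and then $[F_0]$ gives $[D]$. This proves
injectivity.

For generic $R$ the curves $\Gamma$ form a smooth projective family with the section $O$. The
markings form a finite unramified cover of its base, and the regular data form an open subset
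of the relative Jacobian over this cover. This is a smooth variety of dimension
$$
d(q+1)+d\lfloor(n-1)/2\rfloor=nd=\dim\Pn .
$$
The spaces in Lemma~\ref{lem:key} have constant dimensions on it, so they form algebraic
vector bundles \cite[III.12.9]{Ha}, and $\Phi$ is a morphism. Finally, an injective morphism
between smooth complex varieties of the same dimension is an open embedding.
\end{proof}

In particular, $R_x$ has the form (\ref{eq:R}), and its $d(q+1)$ free coefficients are
independent functions on $\Pn$.

\begin{theorem}\label{thm:evol}
On generic spectral data the pentagram map and the index shift act by
\begin{align*}
T:\ (R,A_j,B_j,[D])&\longmapsto(R,\,A_j,\,B_{j+1},\,[D+mQ-B_0]),\\
Sh:\ (R,A_j,B_j,[D])&\longmapsto(R,\,A_{j+1},\,B_{j+1},\,[D+E_0]).
\end{align*}
Thus for odd $n$ the map $T$ is the shift of $J(\Gamma)$ by $mQ-B_0$. For even $n$ the shifts
by $mQ-B_0$ and $mQ-B_1$ alternate, and $T^2$ is the shift by $2mQ-B_0-B_1$.
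\end{theorem}

\begin{proof}
Let $s$ be the initial data and $\tilde s$ the right-hand side of the first formula. Assume
that both are regular and that Lemma~\ref{lem:two} applies to $\Phi(s)$. By (\ref{eq:tilde}),
the divisors that play the role of $D_j$ for $\tilde s$ are the $\tilde D_j$. So
$\Phi(\tilde s)$ is the polygon $\tilde V_j=(\tilde\psi_j(p_1),\dots,\tilde\psi_j(p_N))$.
Evaluating (\ref{eq:key}) at the points $p_i$ we get
$$
\tilde V_j=\sum_{l=0}^{m}x_{j,2l}V_{j+2l}=\sum_{l=0}^{m'}x_{j,2l+1}V_{j+2l+1}.
$$
This point lies on both diagonals of Lemma~\ref{lem:two}, so it is $Tv_j$. The second formula
merely replaces $D_j$ by $D_{j+1}$, and hence $V_j$ by $V_{j+1}$.
\end{proof}

\begin{remark}
The maps $T$ and $Sh$ act on markings by commuting involutions, which are trivial for odd
$n$, and their shifts depend only on the marked curve. So $Sh^{-m}\circ T$ is also a shift for
odd $n$, and its square is a shift for even $n$. The ``staircase'' of \cite{KS} is the motion
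on $J(\Gamma)$ seen when the marking is forgotten, cf.\ \cite{Wein}.
\end{remark}

\section{Closed polygons and symplectic leaves}

\subsection{Closed polygons}

By (\ref{eq:polygon}), the polygon is closed exactly when $z(p_1)=\dots=z(p_N)$. Injectivity
of $\Phi$ and the formula for $T$ were proved for all good $R$, singular or not. It remains to
count the curves with this property.

\begin{theorem}\label{thm:closed}
Let $n\ge\max(2d+1,6)$. The map $\Phi$ identifies a Zariski open subset of $\Cn$ with a
Zariski open subset of the spectral data whose curve has an $N$-fold point on the line
$\mu=1$. The generic such curve has genus $d\lfloor(n-1)/2\rfloor-d(d+1)/2$, and the dynamics
is given by Theorem~\ref{thm:evol}.
\end{theorem}

It is convenient to rescale $z$ so that the multiple point is $(1,1)$. Let $\mathcal R$ be the
affine space of the polynomials (\ref{eq:R}), normalized or not, that vanish at $(1,1)$ to
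order at least $N$. They all satisfy $R(z,1)=(1-z)^N$, and so $r\ne0$.

\begin{lemma}\label{lem:closed}
One has $\dim\mathcal R\ge d(q+1)+1-N(N+1)/2$. A generic $R\in\mathcal R$ is good, and its
only singularity in $(\C^*)^2$ is an ordinary $N$-fold point at $(1,1)$.
\end{lemma}

\begin{proof}[Proof of lemma]
Each inner sum in (\ref{eq:R}) contains $q+1\ge N$ consecutive powers of $\mu$, so it can
have any residue modulo $(\mu-1)^N$. Hence some $R$ is congruent to $(1-z)^d(1-z\mu^{nm})$,
and $\mathcal R$ is not empty. It is defined by $N(N+1)/2$ linear equations, which gives the
bound.

Let $\Sigma$ be the set of monomials $z^a\mu^c$ with $1\le a\le d$ and
$n(a-1)/2\le c\le na/2-d$. It has $q+1-d\ge1$ elements for each $a$. The space $\mathcal R$ is
preserved by adding $(\mu-1)^dh$, where $h$ is any combination of these monomials with
$h(1,1)=0$. The ratios of elements of $\Sigma$ generate the group of all Laurent monomials.
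This is clear if $q>d$. If $q=d$, then $n=2d+1$ and $d\ge3$, and $\Sigma$ contains $z$,
$z^2\mu^{d+1}$ and $z^3\mu^{2d+1}$. Consequently $(1,1)$ is the only common zero of the $h$ in
$(\C^*)^2$, and the differential of $h$ at $(1,1)$ can be arbitrary. We check four properties
of a generic $R\in\mathcal R$.

1) A common zero of $\mathcal R$ in $(\C^*)^2$ has $\mu=1$, and hence $z=1$. By Bertini's
theorem, the curve is smooth in $(\C^*)^2$ away from $(1,1)$.

2) The leading form of $R$ at $(1,1)$ contains the term $(1-z)^N$, and we can add to it any
multiple of $(\mu-1)^N$. So it has $N$ distinct linear factors. The point is ordinary, and its
branches give $p_1,\dots,p_N$.

3) Fix the second or the fourth side of $\Delta$. Each of its monomials with $1\le a\le d$
occurs in $(\mu-1)^d\nu$ for exactly one $\nu\in\Sigma$. Some $\nu_0\in\Sigma$ contributes
nothing to this side: for even $n$ one has $q>d$, and for odd $n$ the side has lattice points
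only for every second $a$. Using $\nu_0$ to arrange $h(1,1)=0$, we can give these monomials
arbitrary coefficients. In particular, we can make the two end coefficients of the side
nonzero and the others zero, and then the roots are simple. The other two sides have lattice
length $1$. So generically the Newton polygon is $\Delta$ and all side polynomials have simple
roots.

4) By fact (i), the only zero of $w=z^2\mu^n$ on $\Gamma$ is $O$. So $w$ is constant on any
component not containing $O$. The function $\mu$ is not constant on that component, since
$R(0,\mu)=1$. It therefore takes the value $1$ there, necessarily at a point with $z=1$. So
the component is a component of the fixed curve $w=1$, which 1) excludes for generic $R$.
Hence $R$ is irreducible.
\end{proof}

\begin{proof}[Proof of theorem]
Normalize the generic $R\in\mathcal R$. No two of them become equal, since $R(z,1)$ records
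the rescaling of $z$. Blowing up the multiple point makes the curves a smooth family, and
fact (ii) gives the stated genus. As in Theorem~\ref{thm:bij}, $\Phi$ is an injective morphism
on the corresponding regular data. By (\ref{eq:polygon}) its image lies in $\Cn$. Every
component of its source has dimension at least
$$
nd+1-\frac{N(N+1)}2-\frac{N(N-1)}2=nd-(N^2-1)=\dim\Cn .
$$
Since $\Cn$ is irreducible, $\Phi$ is birational onto it. The assumptions in the proof of
Theorem~\ref{thm:evol} hold generically on $\Cn$, so that proof applies unchanged.
\end{proof}

It follows that the bound in Lemma~\ref{lem:closed} is an equality. So closedness imposes
$N(N+1)/2-1$ independent conditions on the integrals. For $d=3$ this is the number $9$ found
in \cite{KS}.

\subsection{An invariant symplectic structure}

We return to twisted polygons and deduce Arnold--Liouville integrability. A {\it leaf} is a
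common level set in $\Pn$ of the $nd-2g$ free coefficients of $R$ on the boundary of $\Delta$.
For generic data write $D\sim\gamma_1+\dots+\gamma_g$, with $\gamma_i=(z_i,\mu_i)$, and
consider the usual form in separated variables (cf.\ \cite{KP}),
$$
\omega=\sum_{i=1}^g d\ln z_i\wedge d\ln\mu_i .
$$

\begin{theorem}\label{thm:sympl}
On an open dense part of a generic leaf the form $\omega$ is symplectic and the tori are
Lagrangian. The maps $T$ and $Sh$ preserve $\omega$ on the leaves. Thus $\omega^{-1}$ is an
invariant rational Poisson structure of rank $2g$ on $\Pn$. The boundary coefficients of $R$
are its Casimirs, and the $g$ interior ones are commuting integrals.
\end{theorem}

\begin{proof}
The $g$ interior monomials have degree less than $N$ in $z$, so they are linearly independent
on $\Gamma$. For generic $\gamma_i$ the linear equations $R(\gamma_i)=0$ therefore determine
the interior coefficients. Hence $z_i,\mu_i$ are local coordinates on the leaf, and $\omega$
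is symplectic. On a torus each $\gamma_i$ moves along a fixed curve, so $\omega$ vanishes
there.

Let $\tilde D_0\sim\tilde\gamma_1+\dots+\tilde\gamma_g$. The function $f=\tilde\psi_0/\psi_0$
has divisor $\sum\tilde\gamma_i-\sum\gamma_i-mQ+B_0$. On the family of curves over a small
open part of the leaf consider $\Omega=d\ln f\wedge d\ln z\wedge d\ln\mu$. Contracting it with
lifts of two tangent vectors $\xi,\eta$ of the leaf gives a meromorphic 1-form on $\Gamma$,
independent of the lifts. Its residues at the points $\gamma_i,\tilde\gamma_i$ add up to
$(T^*\omega-\omega)(\xi,\eta)$.

The only other possible poles are the zeros and poles of $z$ and $\mu$. At such a point fact
(i) gives $d\ln z\wedge d\ln\mu=\pm\,d\ln t\wedge d\ln u$, where the monomial $t$ is a local
parameter and $u|_{t=0}$ is a root of a side polynomial. This root is constant along the leaf,
so the 2-form is holomorphic at $t=0$. As $d\ln f$ is a multiple of $d\ln t$ plus a
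holomorphic form, $\Omega$ is holomorphic there too. The residue theorem now gives
$T^*\omega=\omega$. For $Sh$ take $f=\psi_1/\psi_0$.
\end{proof}

The construction commutes with complex conjugation, so the Poisson structure and the integrals
are real on real polygons.

\section{A Lax representation in any dimension}

Lift a polygon to vectors $W_j\in\C^N$ with $W_{j+n}=MW_j$ for some matrix $M$, and write
$W_{j+N}=\sum_{k=0}^d a_{j,k}W_{j+k}$. For any $n$ one can use the lift of
Section~\ref{sec:coord}. For $\gcd(n,N)=1$ one can use the lift with
$\det(W_j,\dots,W_{j+d})=1$. Then $a_{j,0}=(-1)^d$, the other $a_{j,k}$ are the coordinates of
\cite{KS}, and the matrix below is exactly that of \cite[Theorem 8.3]{KS}.

\begin{theorem}\label{thm:lax}
Lift a generic twisted $n$-gon and its image under $T$ with the same matrix $M$. Let
\[
L_j^{-1}(\lambda)=
\left(\begin{array}{c|c}
0\ \ \cdots\ \ 0 & a_{j,0}\\ \hline
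 & a_{j,1}\\
\Lambda & \vdots\\
 & a_{j,d}
\end{array}\right),
\qquad
\Lambda=\begin{cases}
\diag(\lambda,1,\lambda,\dots,1,\lambda) & \text{for odd } d,\\
\diag(1,\lambda,\dots,1,\lambda) & \text{for even } d,
\end{cases}
\]
and let $\tilde L_j$ be the same matrix for the image. Then
$$
\tilde L_j(\lambda)=P_{j+1}(\lambda)\,L_j(\lambda)\,P_j^{-1}(\lambda)
$$
for an $n$-periodic sequence of invertible matrices $P_j$, rational in $\lambda$. The same
holds for $T$ composed with any index shift.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:bij} and~\ref{thm:evol} we may take the two lifts to be $\beta_jV_j$ and
$\tilde\beta_j\tilde V_j$, with $V_j,\tilde V_j$ as in the proof of the latter and
$\beta_{j+n}/\beta_j=\tilde\beta_{j+n}/\tilde\beta_j=b$ a constant. Consider the row
$$
Y_j=\mu^{\delta j}\big(\mu^{\lfloor k/2\rfloor}\beta_{j+k}\psi_{j+k}\big)_{0\le k\le d}
$$
and the similar row $\tilde Y_j$. Put $\lambda=\mu$ for odd $d$ and $\lambda=1/\mu$ for even
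$d$. For $k<d$ the ratio $Y_{j+1,k}/Y_{j,k+1}$ is $\mu^\delta$ if $k$ is even and
$\mu^{\delta-1}$ if $k$ is odd. These are the entries of $\Lambda$. Equation (\ref{eq:psi})
becomes $Y_{j+1,d}=\sum_k a_{j,k}Y_{j,k}$. Hence $Y_{j+1}=Y_jL_j^{-1}$, and likewise
$\tilde Y_{j+1}=\tilde Y_j\tilde L_j^{-1}$.

By Lemma~\ref{lem:key}b the entries of $Y_j$ are linearly independent on the fibre $\mu=1$. So
they are independent over $\C(\mu)$ and form a basis of $\C(\Gamma)$ over this field. The same
is true for $\tilde Y_j$. Define $P_j$ as the change of basis, $Y_j=\tilde Y_jP_j$. It is
$n$-periodic, because adding $n$ to $j$ multiplies both rows by $bz\mu^{\delta n}$. The Lax
equation follows from
$$
\tilde Y_{j+1}\tilde L_jP_j=Y_j=\tilde Y_{j+1}P_{j+1}L_j .
$$
An index shift only renumbers the rows $\tilde Y_j$.
\end{proof}

To write $P_j^{-1}$ in coordinates, one expresses $\tilde Y_j$ through $Y_j$ by
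(\ref{eq:key}) and (\ref{eq:psi}). By Theorem~\ref{thm:closed} the proof also applies to
generic closed polygons.

\begin{remark}
The row $Y_0$ is an eigenvector of $L_{n-1}\cdots L_0$ with eigenvalue
$1/(bz\mu^{\delta n})$. So $\Gamma$ is the spectral curve of \cite{KS}, after a monomial change
of variables. (The matrix used there for $d=3$ and even $n$ differs from $L_j$ by a diagonal
gauge transformation and scalar factors, which only rescale the eigenvalue.)
\end{remark}

\begin{remark}
The scaling invariance is now a consequence. Replacing the function $\mu$ on $\Gamma$ by
$\mu/c$ changes neither the divisors nor the $\psi_j$, so it commutes with $T$ by
Theorem~\ref{thm:evol}. By (\ref{eq:key}) it acts as
$x_{j,k}\mapsto c^{\lfloor k/2\rfloor}x_{j,k}$. On projective classes this is the scaling of
\cite{KS} with parameter $s$, where $c=s^{-2}$ for odd $d$ and $c=s^{d+1}$ for even $d$.
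\end{remark}

\end{document}
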